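\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\b}{\beta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Gaps in spectra and a characterisation of Salem numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\b\in(1,m+1)$, and let $\delta_n$ be the least non-zero modulus at $\b$ of an integer polynomial of degree less than $n$ and height at most $m$. We prove that $\delta_n$ decays at least exponentially unless $\b$ is a Pisot number or a Salem number. This answers a question of Feng. For a Salem number of degree $d$ we prove that $\delta_n$ has exact order $n^{-(d-2)}$, so Garsia's lower bound is always sharp in this case.

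We also show that the gaps between consecutive sums of distinct powers of $\b$ tend to zero for every non-Pisot $\b\in(1,\sqrt2\,]$, and for every $\b\in(1,1.5213\ldots)$ that is not an algebraic integer, such as $3/2$. This is partial progress on a conjecture of Komornik.
\end{abstract}

\maketitle

\section{Introduction}
Given $\b>1$ and a positive integer $m$, let
$$Y_n:=\Big\{\sum_{i=0}^{n-1}s_i\b^i: s_i\in\mathbb{Z},\ |s_i|\leq m\Big\}\quad\textrm{and}\quad Y:=\bigcup_{n\geq 1}Y_n.$$
The set $Y$ is known as the \emph{spectrum} of $\b$. It records the distances between truncated expansions in base $\b$. For this reason it appears in the work of Garsia \cite{Gar} on Bernoulli convolutions, and in that of Erd\H{o}s, Jo\'o and Komornik \cite{EJK90,EJK98,EK} on expansions in non-integer bases.

If $\b\geq m+1$ then $Y\cap(-1,1)=\{0\}$. For smaller $\b$ the behaviour of $Y$ near the origin depends on arithmetic. An algebraic integer $\b>1$ is a \emph{Pisot number} if its other conjugates lie in the open unit disc. It is a \emph{Salem number} if they lie in the closed unit disc and at least one lies on the unit circle. In the second case the conjugates are $\b$, $1/\b$, and some pairs of non-real numbers of modulus one.

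In this paper we determine which bases allow $Y_n$ to approach the origin slowly, and we study the related problem of when all gaps between sums of powers become small. Our starting point is an idea of Baker \cite{Bak}: a number usually has many expansions in base $\b$, and this freedom can be spent on controlling a second function of the digits. For us the second function will be a Galois conjugate.

\section{Statement of results}

\subsection{Smallest gaps}
Let
$$\delta_n:=\min\{|y|:y\in Y_n,\ y\neq 0\}.$$
The following theorem of Feng \cite[Theorem 1.1]{Feng}, which builds on work of Akiyama and Komornik \cite{AK}, tells us when $\delta_n\to0$.

\begin{theorem}[Feng]\label{Feng theorem}
The set $Y$ is dense in $\R$ if and only if $\b<m+1$ and $\b$ is not a Pisot number.
\end{theorem}

This theorem gives no rate. By a lemma of Garsia \cite{Gar}, $\delta_n$ decays at most polynomially when $\b$ is a Salem number. Feng asked in \cite[Section 3.2]{Feng} whether this property characterises the Salem numbers among the non-Pisot numbers in $(1,m+1)$. The difficulty lies with those $\b$ that are roots of polynomials of height at most $m$. For such $\b$ many digit strings have the same value, so the pigeonhole principle does not apply directly. Our main result answers Feng's question and gives the exact rate in the Salem case.

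\begin{theorem}\label{main theorem}
Let $m\geq 1$ and $\b\in(1,m+1)$. There exist $c,C>0$, depending on $\b$ and $m$, such that the following hold for all $n\geq1$.
\begin{enumerate}
\item If $\b$ is a Pisot number then $\delta_n\geq c$.
\item If $\b$ is a Salem number of degree $d$ then $cn^{-(d-2)}\leq\delta_n\leq Cn^{-(d-2)}$.
\item In all other cases $\delta_n\leq Ce^{-cn}$.
\end{enumerate}
\end{theorem}

The two lower bounds are Garsia's. Our contribution is the two upper bounds.

\begin{corollary}
Let $\b\in(1,m+1)$ be a non-Pisot number. Then $\b$ is a Salem number if and only if there exist $c,k>0$ such that $\delta_n\geq cn^{-k}$ for all $n$.
\end{corollary}

\subsection{Largest gaps}
Let $\b\in(1,2)$, and let $0=x_0<x_1<\cdots$ be the finite sums of distinct non-negative powers of $\b$. Put
$$L(\b):=\limsup_{k\to\infty}\,(x_{k+1}-x_k).$$
The problem of deciding when $L(\b)=0$ goes back to \cite{EJK90}. One has $L(\b)>0$ if $\b$ is a Pisot number or if $\b\geq\frac{1+\sqrt5}{2}$. Komornik conjectured that $L(\b)=0$ in all other cases, see \cite[Section 1]{Feng} and \cite[Section 7]{AK}. The best published results that we know of are \cite[Theorem 1.4]{AK} and \cite[Theorem 1.4]{Feng}.

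\begin{theorem}[Akiyama and Komornik; Feng]\label{known L}
We have $L(\b)=0$ if $\b\in(1,2^{1/3}]$, or if $\b\in(1,\sqrt2)$ and $\b^2$ is not a Pisot number.
\end{theorem}

The proofs divide the powers of $\b$ into residue classes, and this method cannot pass $\sqrt2$. Sidorov and Solomyak \cite{SS} pointed out that no $\b>\sqrt2$ with $L(\b)=0$ was known. They also asked whether $L(\b)=0$ when $\b$ is the square root of the golden ratio, and more generally whether density of $Y$ for $m=1$ implies $L(\b)=0$ when $\b<\sqrt2$. Let $\b_*=1.5213\ldots$ be the real root of $x^3=x+2$.

\begin{theorem}\label{gap theorem}
\begin{enumerate}
\item If $\b\in(1,\b_*)$ is not an algebraic integer then $L(\b)=0$.
\item If $\b\in(1,\sqrt2\,]$ then $L(\b)=0$ if and only if $\b$ is not a Pisot number.
\end{enumerate}
\end{theorem}

In particular $L(3/2)=0$, and both questions of Sidorov and Solomyak have a positive answer. We do not prove Komornik's conjecture in full.

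Let us explain how our arguments relate to earlier ones. For $\b<\frac{1+\sqrt5}{2}$, Baker \cite[Propositions 3.3 and 4.1]{Bak} finds an interval to which every point can be returned by a short block of digits having either sign of bias. Always choosing the block that corrects the current error, he prescribes the average of the digits. He also studies the fibres of a self-affine set as images of sets of expansions, a viewpoint he attributes to Sidorov. We follow this plan with the second coordinate given by the conjugates of $\b$. Two expansions that are far apart in this coordinate must have different truncations, so large fibres force small gaps. Conjugates were used in a different way to count truncations in \cite{SS}.

For larger $\b$ some points have only one expansion, so blocks with the desired bias need not exist. We replace them with tilings that are biased on average. The proof of Theorem \ref{gap theorem} uses Baker's return interval directly, in order to start a prescribed pattern of digits at an almost prescribed time.

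Section \ref{prelim} contains the results on tilings. We prove Theorem \ref{main theorem} in Section \ref{smallest} and Theorem \ref{gap theorem} in Section \ref{largest}. Section \ref{explicit} illustrates the second proof in base $3/2$, and Section \ref{remarks} contains some comments and questions.

\section{Preliminaries}\label{prelim}
Throughout Sections \ref{prelim} and \ref{smallest} we fix $m$ and $\b\in(1,m+1)$. It is convenient to use the symmetric digit set $\mathcal{A}:=\{-\frac m2,-\frac m2+1,\ldots,\frac m2\}$. Let
$$R:=\frac{m}{2(\b-1)}>\frac12\quad\textrm{and}\quad I:=[-R,R],$$
and let $\lambda$ be Lebesgue measure normalised so that $\lambda(I)=1$. For a finite or infinite word $w=w_1w_2\ldots$ we write $w(z):=\sum_i w_iz^i$. If $w$ is a word over $\mathcal{A}$ of finite length $|w|$, we put
$$\phi_w(x):=w(1/\b)+\b^{-|w|}x\quad\textrm{and}\quad I_w:=\phi_w(I).$$
We call $I_w$ a \emph{cylinder} of level $|w|$. Note that $\phi_{uw}=\phi_u\circ\phi_w$ and $\lambda(I_w)=\b^{-|w|}$. The cylinders of any given level have union $I$. Since $R>1/2$, the interiors of the cylinders of level one cover the interior of $I$.

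Different words may give the same cylinder. If $I_u=I_v$ then $|u|=|v|$, and $u(z)-v(z)$ is an integer polynomial vanishing at $1/\b$. Hence for algebraic $\b$ we have
\begin{equation}\label{Galois}
I_u=I_v\quad\Longrightarrow\quad u(1/p)=v(1/p)\ \textrm{ for every conjugate }p\textrm{ of }\b.
\end{equation}
Let $N_t$ be the number of distinct cylinders of level $t$, and let
$$\Sigma_n:=\sum_{t=1}^n\b^{-t}N_t.$$
Thus $\Sigma_n$ is the sum of the measures of the distinct cylinders of levels $1,\ldots,n$.

\begin{lemma}\label{pigeonhole}
For all $n\geq1$ we have $\delta_n\leq 4Rn/\Sigma_n$.
\end{lemma}
\begin{proof}
Let $1\leq t\leq n$. The centres of distinct cylinders of level $t$ lie in $I$ and are at least $\b^{-t}\delta_n$ apart. As $N_t\geq2$, we obtain $N_t\leq2(N_t-1)\leq4R\b^t/\delta_n$. Now sum over $t$.
\end{proof}

A \emph{tiling} of a closed interval $A\subseteq I$ is a set $\cP$ of non-empty words whose cylinders lie in $A$, have pairwise disjoint interiors, and satisfy $\sum_{w\in\cP}\b^{-|w|}=\lambda(A)$.

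\begin{lemma}\label{tiling lemma}
There exist $\alpha\in(0,1)$ and $C_1>0$ such that every closed interval $A\subseteq I$ has a tiling $\cP$ with
$$\sum_{w\in\cP}\b^{-\alpha|w|}\leq C_1\lambda(A)^{\alpha}.$$
\end{lemma}
\begin{proof}
A single point has the empty tiling. Otherwise choose a cylinder that contains the midpoint of $A$ and has measure in $(\lambda(A)/2\b,\lambda(A)/2]$. It is contained in $A$. Removing it leaves two intervals $A'$ and $A''$ of total measure at most $\theta\lambda(A)$, where $\theta:=1-\frac1{2\b}$. By concavity,
$$\lambda(A')^\alpha+\lambda(A'')^\alpha\leq\kappa\lambda(A)^\alpha,\qquad\kappa:=2^{1-\alpha}\theta^\alpha.$$
Fix $\alpha<1$ with $\kappa<1$. Repeat the construction in $A'$ and $A''$, and so on. The uncovered measure tends to zero, and the estimate holds with $C_1=(1-\kappa)^{-1}$.
\end{proof}

We call a tiling \emph{tame} if $\sum_{w\in\cP}\b^{-\alpha|w|}<\infty$. For a tame tiling and $|z|=1$ we define the \emph{bias}
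$$\mu_z(\cP):=\sum_{w\in\cP}\b^{-|w|}w(z).$$
This series converges absolutely because $|w(z)|\leq m|w|$.

\begin{lemma}\label{bias lemma}
Suppose that $\b$ has a conjugate $p$ with $|p|=1$, and let $z=1/p$. Then $I$ has a tame tiling $\cP$ with $\mu_z(\cP)\neq0$.
\end{lemma}
\begin{proof}
Suppose that every tame tiling of $I$ has bias zero. Any two tame tilings of an interval $A$ can be completed to tame tilings of $I$ by adding the same words. They therefore have the same bias, which we denote by $\nu(A)$. The function $\nu$ is additive over adjacent intervals, and Lemma \ref{tiling lemma} gives $\nu(A)=O(\lambda(A)^\alpha)$. So $\nu(A)$ depends continuously on the endpoints of $A$. Prefixing each word in a tiling of $A$ by $u$, we see that
\begin{equation}\label{prefix}
\nu(\phi_u(A))=\b^{-|u|}\big(\lambda(A)u(z)+z^{|u|}\nu(A)\big).
\end{equation}
For $y\in[0,2R)$ let $A_y:=[-R,R-y]$ and
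$$g(y):=\frac{\nu(A_y+y)-\nu(A_y)}{\lambda(A_y)}.$$
Then $g$ is continuous and $g(0)=0$.

Let $\sigma:\mathbb{Q}(\b)\to\C$ be the embedding with $\sigma(\b)=p$. Any $y\in Y\cap[0,2R)$ can be written as $\b^k(u(1/\b)-v(1/\b))$ with $|u|=|v|=k$. Then $\phi_u(A_y)=\phi_v(A_y+y)$, and \eqref{prefix} gives
\begin{equation}\label{g equation}
g(y)=p^k(u(z)-v(z))=\sigma(y).
\end{equation}
Since $\b Y\subseteq Y$, it follows that $g(\b y)=pg(y)$ for $y\in Y\cap[0,2R/\b)$. By Theorem \ref{Feng theorem} and continuity, this holds for all $y\in[0,2R/\b)$. Hence $|g(1)|=|g(\b^{-j})|$ for every $j\geq1$, and so $g(1)=0$. But $g(1)=1$ by \eqref{g equation}.
\end{proof}

Now let $\b$ be a Salem number of degree $d=2r+2$. Write its conjugates on the unit circle as $z_1,\overline{z_1},\ldots,z_r,\overline{z_r}$. For a finite word $w$ and a tame tiling $\cP$ put
$$V(w):=(w(z_1),\ldots,w(z_r))\in\C^r\quad\textrm{and}\quad\mu(\cP):=\sum_{w\in\cP}\b^{-|w|}V(w).$$
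We regard $\C^r$ as $\R^{2r}$ with its usual inner product. The matrix $U:=\mathrm{diag}(z_1,\ldots,z_r)$ is an isometry, and
$$V(uw)=V(u)+U^{|u|}V(w).$$
By \eqref{Galois}, $V(w)$ depends only on the cylinder $I_w$. The next proposition is our substitute for Baker's biased blocks.

\begin{proposition}\label{steering}
There exist $\gamma>0$ and a finite family $\mathcal{F}$ of tame tilings of $I$ such that, for every $e\in\C^r$, some $\cP\in\mathcal{F}$ satisfies $\langle\mu(\cP),e\rangle\geq\gamma|e|$.
\end{proposition}
\begin{proof}
Negating all digits in a tiling of $I$ gives another tiling of $I$ and negates $\mu$. So it suffices to show that the vectors $\mu(\cP)$, for tame tilings $\cP$ of $I$, span $\R^{2r}$. We may then take tilings that give a basis, together with their negatives.

Suppose that $e=(e_1,\ldots,e_r)$ is orthogonal to all these vectors. Let $\cQ$ be a tame tiling of $I$ and let $k\geq1$. By Lemma \ref{tiling lemma} there is a tame tiling of $I$ containing a word $u$ of length $k$. Replacing $u$ by the words $uw$ with $w\in\cQ$ changes $\mu$ by $\b^{-k}U^k\mu(\cQ)$. Therefore
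$$\sum_{j=1}^r\Big(\mu_{z_j}(\cQ)\overline{e_j}\,z_j^k+\overline{\mu_{z_j}(\cQ)}e_j\,\overline{z_j}^{\,k}\Big)=0\quad\textrm{for all }k\geq1.$$
The $2r$ numbers $z_j,\overline{z_j}$ are distinct and non-zero, so $\mu_{z_j}(\cQ)\overline{e_j}=0$ for each $j$. As $\cQ$ was arbitrary, Lemma \ref{bias lemma} gives $e=0$.
\end{proof}

\section{Proof of Theorem \ref{main theorem}}\label{smallest}
We first recall Garsia's argument. If $\b$ is an algebraic integer then every non-zero $y\in Y_n$ has norm at least one in modulus. A conjugate of $\b$ inside the unit disc contributes a bounded factor to this norm, and one on the unit circle contributes a factor of modulus at most $mn$. This proves both lower bounds. It suffices to prove the upper bounds for large $n$.

\subsection{Salem numbers}
\begin{proof}[Proof of the upper bound in statement 2]
Let $\gamma$ and $\mathcal{F}$ be as in Proposition \ref{steering}. By tameness there exists $B\geq1$ such that every $\cP\in\mathcal{F}$ satisfies
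$$\sum_{w\in\cP}\b^{-|w|}|w|\leq B\quad\textrm{and}\quad\sum_{w\in\cP}\b^{-|w|}(|V(w)|+\gamma)^2\leq B.$$
Fix an integer $K\geq1$ and a target $\tau\in\C^r$ with $|\tau|\leq\gamma K/2$.
\medskip

\noindent\textbf{Step 1. Steering to the target.} We define random words $W_0,W_1,\ldots$, with $W_0$ empty. Given $W_k$, the current error is
$$Z_k:=\min(k/K,1)\,\tau-V(W_k).$$
Let $\cP$ be the first member of $\mathcal{F}$, in some fixed order, with $\langle U^{|W_k|}\mu(\cP),Z_k\rangle\geq\gamma|Z_k|$. Choose $w\in\cP$ with probability $\b^{-|w|}$ and put $W_{k+1}:=W_kw$. Then
$$Z_{k+1}=Z_k+b_k-U^{|W_k|}V(w),$$
where $b_k$ is $\tau/K$ or $0$. Since $|b_k|\leq\gamma/2$, expanding the square and averaging over $w$ gives
$$\E|Z_{k+1}|^2\leq\E|Z_k|^2-\gamma\,\E|Z_k|+B.$$
As $Z_0=0$, summing yields $\sum_{k<2K}\E|Z_k|\leq2KB/\gamma$. We also have $\E|W_{2K}|\leq2KB$. Let $\rho:=8B/\gamma$. By Markov's inequality,
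$$\sum_{k=K}^{2K-1}\PP(|Z_k|>\rho)\leq\frac K4\quad\textrm{and}\quad\PP(|W_{2K}|>8BK)\leq\frac14.$$
Consequently
\begin{equation}\label{hits}
\sum_{k=K}^{2K-1}\PP\big(|V(W_k)-\tau|\leq\rho\textrm{ and }|W_k|\leq8BK\big)\geq\frac K2.
\end{equation}

\noindent\textbf{Step 2. Counting cylinders.} For $k\geq1$ the possible values of $W_k$ form a tiling of $I$, and the probability of each is the measure of its cylinder. If $k'>k$, then every cylinder at stage $k'$ is strictly contained in a cylinder at stage $k$. So no cylinder occurs twice, either at one stage or at different stages. By \eqref{hits}, the distinct cylinders $I_w$ with $1\leq|w|\leq8BK$ and $|V(w)-\tau|\leq\rho$ have measures summing to at least $K/2$.

Now let $\tau$ range over a maximal $3\rho$-separated subset of the ball of radius $\gamma K/2$ about the origin. This set has at least $c_1K^{2r}$ elements, where $c_1>0$ is independent of $K$. Since $V(w)$ is determined by $I_w$, no cylinder is counted for two targets. Given a large $n$, take $K=\lfloor n/8B\rfloor$. We obtain $\Sigma_n\geq c_1K^{2r+1}/2$, and Lemma \ref{pigeonhole} gives $\delta_n=O(n^{-2r})$.
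\end{proof}

\subsection{Numbers that are neither Pisot nor Salem}
We need the following consequence of \cite[Proposition 3.2(a)]{AK}, applied with height $\lfloor\b\rfloor\leq m$.

\begin{proposition}[Akiyama and Komornik]\label{AK prop}
Suppose that $\b\in(1,m+1)$ is not an integer, and let $p\neq\b$ be a complex number with $|p|>1$. Then there are integers $s_i$ with $|s_i|\leq m$ such that $\sum_{i\geq1}s_i\b^{-i}=0$ and $\sum_{i\geq1}s_ip^{-i}\neq0$.
\end{proposition}

\begin{lemma}\label{separate}
If $\b$ is neither Pisot nor Salem, then there are non-empty words $u$ and $v$ of equal length such that $I_u\cap I_v$ has non-empty interior, and $I_{uu'}\neq I_{vv'}$ for all finite words $u',v'$.
\end{lemma}
\begin{proof}
\textbf{Case 1.} Suppose that $\b$ is not an algebraic integer. Let $u$ and $v$ be consecutive digits. An equality $I_{uu'}=I_{vv'}$ would make $\b$ a root of a monic integer polynomial.
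\medskip

\noindent\textbf{Case 2.} Suppose that $\b$ is an algebraic integer. Then it has a conjugate $p\neq\b$ with $|p|>1$. Write each $s_i$ in Proposition \ref{AK prop} as a difference of two digits. This gives $a,b\in\mathcal{A}^{\mathbb{N}}$ with $a(1/\b)=b(1/\b)=:x$ and $a(1/p)\neq b(1/p)$. The endpoints of $I$ have only one expansion, so $x$ is an interior point. We may therefore choose a third expansion $c$ of $x$ such that $x$ is interior to $I_{c_1\ldots c_k}$ for every $k$. Exchanging $a$ and $b$ if necessary, we have $a(1/p)\neq c(1/p)$.

Let $u:=a_1\ldots a_k$ and $v:=c_1\ldots c_k$. Then $I_u\cap I_v$ has non-empty interior. Since $|p|>1$, for $k$ large we have $(uu')(1/p)\neq(vv')(1/p)$ for all $u',v'$. Now apply \eqref{Galois}.
\end{proof}

\begin{proof}[Proof of statement 3]
Let $u,v$ be as in Lemma \ref{separate}, and extend $v$ to a word $\hat v$ with $I_{\hat v}\subseteq I_u$. Take a tiling of $I$ that contains $u$. It does not contain $\hat v$. Adding $\hat v$ to a sufficiently large finite part of this tiling, we obtain a finite set $\mathcal{W}$ with
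$$\Theta:=\sum_{w\in\mathcal{W}}\b^{-|w|}>1.$$
The only two words of $\mathcal{W}$ whose cylinders share interior points are $u$ and $\hat v$.

Suppose that two different elements of $\mathcal{W}^k$ give the same cylinder when concatenated. After cancelling their common initial entries, we have one cylinder lying in both $I_w$ and $I_{w'}$, where $w\neq w'$ are the next entries. Thus $\{w,w'\}=\{u,\hat v\}$, which contradicts Lemma \ref{separate}. Therefore $\Sigma_{k\ell}\geq\Theta^k$, where $\ell$ is the greatest length of a word in $\mathcal{W}$. Lemma \ref{pigeonhole} gives $\delta_n\leq4Rn\,\Theta^{-\lfloor n/\ell\rfloor}$.
\end{proof}

\section{Proof of Theorem \ref{gap theorem}}\label{largest}
In this section $\b\in(1,\b_*)$, so that
\begin{equation}\label{range}
\b^3<\b+2\quad\textrm{and}\quad\b^2<\b+1.
\end{equation}
Words are now over $\{-1,0,1\}$, and we write $\bar1$ for $-1$. The \emph{value} of a word $s$ is $[s]:=\b^{|s|}s(1/\b)$. We call $s$ \emph{sparse} if it consists of $1\bar1\bar100$ followed by finitely many of the \emph{blocks} $0$, $100$ and $\bar100$. Appending these blocks changes a value $y$ into
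$$\b y,\qquad\b^3y+\b^2,\qquad\b^3y-\b^2$$
respectively. Signed expansions with few non-zero digits have been studied for other purposes, see for example \cite{FS}.

\begin{proposition}\label{small implies L}
If there are sparse words with arbitrarily small non-zero values, then $L(\b)=0$.
\end{proposition}

\begin{proposition}\label{small exist}
Suppose that $\b$ is not an algebraic integer, or that $\b>2^{1/3}$ and $-\b$ is a conjugate of $\b$. Then there are sparse words with arbitrarily small non-zero values.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{gap theorem}]
Statement 1 follows from the two propositions. For statement 2, Pisot numbers have $L(\b)>0$ by Garsia's bound. Let $\b\leq\sqrt2$ be non-Pisot. By Theorem \ref{known L} we may assume that $\b>2^{1/3}$ and that $\b^2$ is a Pisot number, possibly $2$. Then the only possible conjugates of $\b$ outside the open unit disc are $\pm\b$. As $\b$ is not Pisot, $-\b$ is a conjugate, and the two propositions apply.
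\end{proof}

\subsection{Inserting sparse words into expansions}
The idea of adding many small differences of comparable size comes from \cite{EJK98}. There, the remaining digits occupy a residue class. We use the zeros of the sparse words instead.

\begin{proof}[Proof of Proposition \ref{small implies L}]
A \emph{free step} sends $x$ to $\b x-1$ if $x\geq0$, and to $\b x+1$ otherwise. An \emph{idle step} sends $x$ to $\b x$. If $|x|\leq\rho$, then its image under a free step has modulus at most $\max(1,\b\rho-1)$. In particular free steps preserve $[-1,1]$. They also bring every point of $[-1,1]$ into
$$\mathcal{O}:=\Big[-\frac1{\b+1},\frac1{\b+1}\Big]$$
within two steps. Indeed, a free step cannot jump over $\mathcal{O}$, and $\b(\b-1)-1<0$. This is the return interval of \cite{Bak}.

To \emph{follow} a word means to take an idle step for each non-zero digit and a free step for each zero, in order. We claim that following a sparse word takes $\mathcal{O}$ into $[-1,1]$. After $1\bar1\bar100$ the modulus is at most
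$$\max\Big(1,\frac{\b^5}{\b+1}-\b-1\Big),$$
and this equals $1$ because $\b^5<(\b+1)(\b+2)$ by \eqref{range}. Following $100$ or $\bar100$ from $[-1,1]$ gives modulus at most $\max(1,\b^3-\b-1)=1$. This proves the claim.

Fix $\eta>0$ and an integer $k\geq\b^3/\eta$. By hypothesis we can successively choose sparse words $s^1,\ldots,s^k$ and integers $0=D_0<D_1<\cdots<D_k$ such that
$$\eta/\b<\b^{D_i}|s^i(1/\b)|\leq\eta\quad\textrm{and}\quad D_i\geq D_{i-1}+|s^i|+2.$$
Let $N\geq D_k$ and $x\in[-1,1]$. We apply $N$ steps to $x$ as follows. For $i=k,\ldots,1$ in turn, take free steps until time $N-D_i$. Take at most two more, so as to be in $\mathcal{O}$ at some time $n_i$, and then follow $s^i$. This is completed by time $N-D_{i-1}$. Finish with free steps. The final point is
$$x':=\b^Nx-\sum_{n\textrm{ free}}a_n\b^{N-n}\in[-1,1],$$
where $a_n\in\{-1,1\}$.

It remains to choose digits $a_n$ at the idle times. At those belonging to $s^i$ we use the non-zero digits of $s^i$, all multiplied by one sign $\sigma_i$. They contribute $\sigma_id_i$ to the sum, where $d_i:=\b^{N-n_i}s^i(1/\b)$ satisfies $\eta\b^{-3}<|d_i|\leq\eta$. We have $\sum_i|d_i|\geq1$, and changing one sign moves $\sum_i\sigma_id_i$ by at most $2\eta$. So the signs can be chosen with $|x'-\sum_i\sigma_id_i|\leq\eta$. That is,
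$$\Big|\b^Nx-\sum_{n=1}^Na_n\b^{N-n}\Big|\leq\eta.$$
Passing to the digits $(a_n+1)/2$, we see that every point of the interval with centre $\frac{\b^N-1}{2(\b-1)}$ and radius $\b^N/2$ is within $\eta/2$ of a sum of distinct powers of $\b$. The right endpoint of this interval is the centre of the next one. These intervals therefore cover a half-line, and $L(\b)\leq\eta$.
\end{proof}

\subsection{Sparse words with small values}
The arithmetic hypothesis is used only in the next lemma.

\begin{lemma}\label{distinct}
Under the hypothesis of Proposition \ref{small exist}, no sparse word has value zero. Moreover, if $s$ is sparse and $a=\pm1$, then sparse words of equal length that begin with $sa00$ and $s0a00$ respectively have different values.
\end{lemma}
\begin{proof}
In either case a failure makes $\b$ a root of a monic integer polynomial. So we may assume that $\b^3>2$ and that $-\b$ is a conjugate. It then suffices to show that the relevant polynomials do not vanish at $z=-1/\b$. If $s$ is sparse then
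$$\Big|\frac{s(z)}z\Big|\geq1+\frac1\b-\frac1{\b^2}-\frac{\b^{-5}}{1-\b^{-3}}>1-\frac1{\b^3-1}>0.$$
For the two words in the second assertion, the difference of the polynomials is a monomial times $1-z+f_1(z)+f_2(z)$. Here $f_1$ and $f_2$ have coefficients in $\{-1,0,1\}$. The exponents in $f_1$ are at least $3$, those in $f_2$ are at least $4$, and within each they differ by at least $3$. Therefore
\[|f_1(z)+f_2(z)|\leq\frac{1+1/\b}{\b^3-1}<|1-z|.\qedhere\]
\end{proof}

The \emph{depth} of a real number $y\neq0$ is the integer $N$ with $\b^{-N-1}<|y|\leq\b^{-N}$.

\begin{lemma}\label{depths}
Let $A\subseteq\R$ be finite and let $j\geq0$ be an integer. Suppose that, for each $a\in A$, the differences $a'-a$ with $a'\in A\setminus\{a\}$ have at most $j$ distinct depths. Then $\#A\leq4^j$.
\end{lemma}
\begin{proof}
This is clear if $j=0$. Let $A$ have diameter $\Delta>0$, and divide its convex hull into four equal intervals. Each $a\in A$ is at distance at least $\Delta/2$ from some point of $A$. As $\b<2$, the depth of this distance does not occur within any of the four intervals. So each of them satisfies the hypothesis with $j-1$, and the result follows by induction.
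\end{proof}

We will find many independent modifications of a word that all have the same depth. This is an elementary relative of the multiscale arguments of Hochman \cite{Hoc}.

\begin{proof}[Proof of Proposition \ref{small exist}]
Suppose that the conclusion fails. By Lemma \ref{distinct} there exists $\epsilon>0$ such that
\begin{equation}\label{assumption}
|[s]|\geq\epsilon\quad\textrm{for every sparse word }s.
\end{equation}
Let
$$H:=\frac{\b^2}{\b^3-1}\quad\textrm{and}\quad H':=\b^2\max\Big(\frac{\b^2-1}{\b^2+1},\,1+\b-\b^2\Big).$$
We have $H'<H$. For the first term in the maximum this is equivalent to $\b^3<\b+2$. For the second, put $\xi=\b(\b-1)$ and note that $(1+\b-\b^2)(\b^3-1)=\xi(1-\xi)(\b+1+1/\b)<1$. Call a sparse word \emph{central} if $|[s]|\leq H'$. The word $1\bar1\bar100$ is central.
\medskip

\noindent\textbf{Step 1. Branching.} We show that there exists $\ell$ such that every central word has two central extensions, each at most $\ell$ digits longer, of the form $s'a00$ and $s'0a00$ with $s'$ sparse.

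Let $y$ be the value of the word, and let $b:=2/(\b^2+1)$. The blocks are symmetric, so we may assume $y>0$. While $y>b$, append $\bar100$. This replaces $y$ by $H-\b^3(H-y)$, so after boundedly many blocks the value is at most $b$. If any block was appended, the value now exceeds
$$\b^3b-\b^2=-\frac{\b^2(\b-1)^2}{\b^2+1}>-b.$$
By \eqref{assumption}, appending boundedly many zeros then gives a word $s'$ whose value $y'$ satisfies $b/\b<|y'|\leq b$. Both $\b|y'|$ and $\b^2|y'|$ lie in $[b,\b^2b]$, which has centre $1$ and radius $(\b^2-1)/(\b^2+1)$. Hence $s'a00$ and $s'0a00$ are central when $a$ and $y'$ have opposite signs.
\medskip

\noindent\textbf{Step 2. Many depths in one window.} Fix two such extensions for each central word. Let $s^0:=1\bar1\bar100$, and let $s^{i+1}$ be one of the two extensions of $s^i$, chosen by tossing a fair coin. The digits added between $s^i$ and $s^{i+j}$ form a \emph{window of size $j$}. It has at most $j\ell$ digits and ends at position $t:=|s^{i+j}|$.

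Given $s^i$, there are $2^j$ equally likely possibilities for $s^{i+j}$, with at most $j\ell$ different lengths. Those of equal length have distinct values by Lemma \ref{distinct}. The \emph{depths of the window} are the depths of the numbers $\hat s(1/\b)-s^{i+j}(1/\b)$, where $\hat s$ runs over the other possibilities of length $t$. After multiplication by $\b^t$, these numbers have modulus at most $2H$ and belong to a finite set depending only on $j$. So every depth $N$ of the window satisfies
\begin{equation}\label{depth range}
t-C_2\leq N\leq t+\Lambda(j)
\end{equation}
for some constant $C_2$ and some $\Lambda(j)\geq0$.

Let $j$ be a large multiple of $8$. By Lemma \ref{depths}, at most $j\ell4^{j/4}\leq2^{j-1}$ possibilities give a window with at most $j/4$ depths. Call a depth of the window \emph{useful} if it is at least $t+j/9$. By \eqref{depth range}, at most $j/8$ depths are not useful. So with probability at least $1/2$ the window has at least $j/8$ useful depths.
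\medskip

\noindent\textbf{Step 3. Many windows with one depth.} Fix integers $h\geq1$ and $k\geq2\b^{h+\ell}(H-H')$, and let $K:=32\ell k$. Choose large multiples of $8$, $j_1<\cdots<j_K$, such that
$$j_1/9\geq h+\ell\quad\textrm{and}\quad j_{a'}/9>\Lambda(j_a)+j_a\ell\ \textrm{ whenever }a'>a.$$
Let $T$ be a large common multiple of them. For each $a$, divide the first $T$ coin tosses into $T/j_a$ consecutive windows of size $j_a$. For $T$ large, all useful depths of these windows lie in $[1,2\ell T]$. By Step 2, the expected number of pairs consisting of one of these windows and one of its useful depths is at least $KT/16=2\ell Tk$. We may therefore fix an outcome of all the tosses and an integer $N$ that is a useful depth of $k$ different windows.

These $k$ windows are disjoint. For windows of equal size this is clear. If $a<a'$, then the window of size $j_a$ begins after position $N-\Lambda(j_a)-j_a\ell$, while that of size $j_{a'}$ ends by position $N-j_{a'}/9$. Moreover, all $k$ windows end by position $N-h-\ell$.

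Choose $i$ with $N-h-\ell<|s^i|\leq N-h$. Each of the $k$ windows can be replaced by a string of blocks of the same length that realises the depth $N$. This changes the value of $s^i$ by a number with modulus in $(\b^{-h-\ell},\b^{-h}]$. Any set of these replacements gives a sparse word, and the changes add. At least $k/2$ of the changes have the same sign. Making those one at a time, we find an interval $J_h\subseteq[-H,H]$ of length $H-H'$, with endpoint $[s^i]$, every point of which is within $\b^{-h}$ of the value of a sparse word.
\medskip

\noindent\textbf{Step 4. Conclusion.} Let $F$ be the closure of the set of values of sparse words. A subsequence of the intervals $J_h$ converges, so $F$ contains a nontrivial interval $J\subseteq[-H,H]$. The set $F$ is preserved by the three maps that correspond to the blocks.

Every $y\in[-H,H]$ is sent into $[-H,H]$ by one of these maps. If $|y|\leq H/\b$ we use the block $0$. If $y>H/\b$ then $\b^3y-\b^2\in(\b^2H-\b^2,H]$, and $\b^2H-\b^2\geq-H$ because $\b^3\leq\b^2+2$. Negative $y$ are symmetric. We can thus keep the midpoint of $J$ in $[-H,H]$ while expanding $J$ indefinitely. It follows that $0\in F$, which contradicts \eqref{assumption}.
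\end{proof}

\section{An explicit calculation}\label{explicit}
Let $\b=3/2$. Then $\mathcal{O}=[-\frac25,\frac25]$, and the constants in the last proof are $H=\frac{18}{19}$, $H'=\frac{45}{52}$ and $b=\frac8{13}$. The word $1\bar1\bar100$ has value $-\frac9{16}$, whose modulus already lies in $(b/\b,b]$. Its two central extensions have values
$$[1\bar1\bar100\,100]=\frac{45}{128}\quad\textrm{and}\quad[1\bar1\bar100\,0\,100]=-\frac{153}{256}.$$
Branching twice more from the first of these, we reach
$$[1\bar1\bar100\,100\,0\,\bar100\,0\,100]=-\frac{4275}{32768}=-0.130\ldots.$$
Ten of the sixteen digits of this word are zeros, and these positions remain free for expanding an arbitrary point of $\mathcal{O}$.

\section{Remarks}\label{remarks}

\begin{remark}
Let $t_n$ be the largest number of distinct cylinders of level $n$ with a common point. The maps $\phi_a$, $a\in\mathcal{A}$, satisfy the \emph{asymptotically weak separation condition} of \cite{Feng2} when $n^{-1}\log t_n\to0$. We have $\b^{-n}N_n\leq t_n\leq1+2R/\delta_n$. So the exponential growth of $\Sigma_n$ proved in Section \ref{smallest}, together with Garsia's bounds, shows that for $\b\in(1,m+1)$ this condition holds exactly when $\b$ is a Pisot number or a Salem number.
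\end{remark}

\begin{remark}
Our proof of statement 3 of Theorem \ref{main theorem} gives a rate that depends on the words $u$ and $v$. For an algebraic integer $\b$ with Mahler measure $M(\b)$, Garsia's argument gives $\delta_n\geq(\b/M(\b))^{n}e^{-o(n)}$. For which $\b$ and $m$ is this the true exponential rate?
\end{remark}

\begin{remark}
The inequality $\b^3<\b+2$ plays two separate roles in Section \ref{largest}. It lets two free steps compensate for one idle step, and it gives a choice of two positions for the next non-zero digit. So a different family of words would be needed to pass $\b_*$ by this method. Theorem \ref{gap theorem} says nothing about $\b\in[\b_*,\frac{1+\sqrt5}{2})$ or about algebraic integers in $(\sqrt2,\b_*)$. For the latter, Proposition \ref{small implies L} reduces Komornik's conjecture to an analogue of Theorem \ref{Feng theorem} for sparse words.
\end{remark}

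\end{document}
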